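\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\sa}{\mathcal{C}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\LARGE A short proof that closed Hecke idempotents\\[2mm] are Schur functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gyoja \cite{Gyoja}, and in skein terms Aiston and Morton \cite{AisMor},
attached to each Young diagram $\lambda$ an idempotent $E_\lambda$ of the Hecke
algebra $H_n$. Its closure $Q_\lambda$ in the annulus is given by the
Jacobi--Trudi determinant, and so the $Q_\lambda$ multiply like Schur functions.

Aiston \cite{Aiston} obtained the multiplication rule from quantum groups.
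Lukac \cite{Lukac}, building on Kawagoe \cite{Kawagoe}, proved both statements by
finding the eigenvectors of a meridian map. One can also transfer them from the
character theory of the symmetric groups, using the semisimplicity of $H_n$
(compare \cite{GorWed,WanWang}).

We prove both statements, as theorems \ref{T-main} and \ref{T-ring}, without any of
these tools. The trace of the map $Z\mapsto XZY$ on $H_n$ shows that $Q_\lambda$
comes from an integral symmetric function of norm one with leading term
$x^\lambda$. The only such function is $s_\lambda$.
\end{abstract}

\section{The skeins of the rectangle and the annulus}

Our scalars are the field $K=\mathbb{Q}(v,s)$. The Homfly skein of a planar surface
consists of the linear combinations of oriented diagrams up to regular isotopy,
subject to three relations. A positive crossing minus a negative crossing is
$s-s^{-1}$ times their smoothing, a positive curl is a factor $v^{-1}$, and a
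disjoint trivial loop is a factor $(v^{-1}-v)/(s-s^{-1})$.

The skein of a rectangle with $n$ inputs and $n$ outputs, multiplied by stacking, is
the Hecke algebra $H_n$ (see \cite{MorTra} or \cite[section 2]{AisMor}). It is the
quotient of the braid group algebra by the relations
$\sigma_i^2=(s-s^{-1})\sigma_i+1$. The positive permutation braids $\omega_\pi$,
for $\pi$ in the symmetric group $\sym_n$, are a basis. The structure constants for
this basis lie in $\mathbb{Z}[s^{\pm1}]$, and at $s=1$ they are those of the group
algebra of $\sym_n$.

The skein $\sa$ of the annulus is a commutative algebra, in which two diagrams are
multiplied by nesting their annuli. Closing a tangle around the annulus gives a
linear map $\Delta:H_n\to\sa$. We write $X\otimes Y$ for two tangles side by side.
Then
\begin{equation}\label{E-closure}
  \Delta(XY)=\Delta(YX)\qquad\text{and}\qquad
  \Delta(X\otimes Y)=\Delta(X)\Delta(Y),
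\end{equation}
because in each case the two diagrams are regularly isotopic. We shall need no other
relation in $\sa$.

\section{Symmetric functions and their scalar product}

\subsection{Young diagrams and leading terms}

We identify a Young diagram $\lambda$ with its sequence of row lengths
$\lambda_1\geq\lambda_2\geq\cdots$. It has $l(\lambda)$ rows, and its transpose is
$\lambda^\vee$. We put $x^\lambda=x_1^{\lambda_1}x_2^{\lambda_2}\cdots$. Young
diagrams with $n$ cells and monomials of degree $n$ are ordered lexicographically.

Let $\Lambda$ be the algebra of symmetric functions in $x_1,x_2,\ldots$ over $K$, and
let $\Lambda_n$ be its part of degree $n$. We write $h_k$, $e_k$ and $p_k$ for the
complete symmetric functions, the elementary symmetric functions and the power sums.
We put $h_\mu=h_{\mu_1}h_{\mu_2}\cdots$ and $e_\mu=e_{\mu_1}e_{\mu_2}\cdots$. The
algebra $\Lambda$ is the polynomial ring in $h_1,h_2,\ldots$
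\cite[I.(2.8)]{Macdonald}.

The \emph{leading term} of a non-zero element of $\Lambda_n$ is its greatest
monomial, taken with its coefficient. By symmetry, this monomial is $x^\mu$ for some
Young diagram $\mu$. The Schur function $s_\lambda$ is given in
$m\geq l(\lambda)$ variables by
$\det(x_i^{\lambda_j+m-j})/\det(x_i^{m-j})$, so it has integer coefficients and
leading term $x^\lambda$. The leading term of $e_{\lambda^\vee}$ is the same, namely
\begin{equation}\label{E-lead}
  \prod_j x_1x_2\cdots x_{\lambda^\vee_j}=x^\lambda .
\end{equation}

\subsection{The scalar product}

For a permutation $\pi$ with cycles of lengths $k_1,k_2,\ldots$ we put
$p_\pi=p_{k_1}p_{k_2}\cdots$. In this notation the formulas
\cite[I.(2.14$'$)]{Macdonald} read
\begin{equation}\label{E-cycle}
  h_k=\frac1{k!}\sum_{\pi\in\sym_k}p_\pi,\qquad
  e_k=\frac1{k!}\sum_{\pi\in\sym_k}\sgn(\pi)\,p_\pi .
\end{equation}
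The usual scalar product $(\ ,\ )$ on $\Lambda_n$ is a symmetric bilinear form with
the following properties \cite[I.(4.5), (4.7), (4.8)]{Macdonald}.
\begin{itemize}
\item[(a)] $(h_\mu,f)$ is the coefficient of $x^\mu$ in $f$.
\item[(b)] $(p_\pi,p_\tau)$ is the order of the centralizer of $\pi$ if $\pi$ and
  $\tau$ are conjugate in $\sym_n$, and is zero otherwise.
\item[(c)] The Schur functions are an orthonormal basis.
\end{itemize}
These properties come from three expansions of the series
$\prod_{i,j}(1-x_iy_j)^{-1}$, the last one by Cauchy's determinant. They involve no
representation theory.

\begin{lemma}\label{L-norm}
If $f\in\Lambda_n$ has integer coefficients and leading term $x^\lambda$, and if
$(f,f)=1$, then $f=s_\lambda$.
\end{lemma}
\begin{proof}
Cancelling one leading term after another gives
$f=s_\lambda+\sum_{\mu<\lambda}d_\mu s_\mu$ with integers $d_\mu$. By (c) we have
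$1=1+\sum d_\mu^2$, so every $d_\mu$ is zero.
\end{proof}

\section{The idempotents of $H_n$}

We recall the definitions from \cite[section 4]{AisMor}. The elements
\[
  a_k=\sum_{\pi\in\sym_k}s^{l(\pi)}\omega_\pi,\qquad
  b_k=\sum_{\pi\in\sym_k}(-s)^{-l(\pi)}\omega_\pi
\]
of $H_k$, where $l(\pi)$ counts the crossings of $\omega_\pi$, satisfy
$a_k\sigma_i=sa_k$ and $b_k\sigma_i=-s^{-1}b_k$. They become idempotents after
division by $\alpha_k=\sum_\pi s^{2l(\pi)}$ and $\beta_k=\sum_\pi s^{-2l(\pi)}$
respectively. Both scalars take the value $k!$ at $s=1$. A Young diagram $\mu$ with
$n$ cells thus gives two idempotents of $H_n$,
\[
  A_\mu=\frac{a_{\mu_1}}{\alpha_{\mu_1}}\otimes
        \frac{a_{\mu_2}}{\alpha_{\mu_2}}\otimes\cdots,\qquad
  B_\mu=\frac{b_{\mu_1}}{\beta_{\mu_1}}\otimes
        \frac{b_{\mu_2}}{\beta_{\mu_2}}\otimes\cdots .
\]

Let $\omega$ be the positive permutation braid that leads from the numbering of the
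cells of $\lambda$ by rows to their numbering by columns. By definition, $E_\lambda$
is the non-zero idempotent among the scalar multiples of
$A_\lambda\,\omega\,B_{\lambda^\vee}\,\omega^{-1}$, and
\[
  Q_\lambda=\Delta(E_\lambda).
\]

Let $\Phi:\Lambda\to\sa$ be the algebra homomorphism that sends $h_k$ to
$\hat h_k=\Delta(a_k)/\alpha_k$. The second equation in (\ref{E-closure}) gives
\begin{equation}\label{E-phi}
  \Delta(A_\mu)=\Phi(h_\mu).
\end{equation}
We put $S_\lambda=\Phi(s_\lambda)$. By the Jacobi--Trudi formula
\cite[I.(3.4)]{Macdonald},
\[
  S_\lambda=\det\big(\hat h_{\lambda_i+j-i}\big)_{1\leq i,j\leq l(\lambda)},
\]
where $\hat h_0=1$ and $\hat h_k=0$ for $k<0$.

\section{A bilinear form on $H_n$}

For $X,Y\in H_n$ let $\form XY\in K$ be the trace of the linear map
\[
  H_n\to H_n,\qquad Z\mapsto XZY .
\]
This form is known for any finite-dimensional algebra. It is the degree zero case of
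the pairing on Hochschild homology in \cite{Shklyarov}. If $X$ and $Y$ are
idempotents then the map is a projection onto $XH_nY$, and therefore
\begin{equation}\label{E-dim}
  \form XY=\dim XH_nY .
\end{equation}

We write $X\equiv Y$ if $X-Y$ lies in the linear span $[H_n,H_n]$ of the commutators.
Left multiplications commute with right multiplications, so the cyclic invariance of
the trace gives $\form{XX'}{Y}=\form{X'X}{Y}$ and $\form{X}{YY'}=\form{X}{Y'Y}$.
Hence the form, like the closure $\Delta$, depends only on classes modulo
$[H_n,H_n]$.

\begin{lemma}\label{L-gram}
For Young diagrams $\mu$ and $\nu$ with $n$ cells,
\[
  \form{A_\mu}{A_\nu}=(h_\mu,h_\nu)\qquad\text{and}\qquad
  \form{A_\mu}{B_\nu}=(h_\mu,e_\nu).
\]
\end{lemma}
\begin{proof}
The coefficients of $A_\mu$, $A_\nu$ and $B_\nu$ in the basis $\omega_\pi$ are
rational functions of $s$ with no pole at $s=1$. The left hand sides are integers by
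(\ref{E-dim}), so we may compute them at $s=1$, in the group algebra of $\sym_n$.

There $\form\pi\tau$ counts the $\zeta\in\sym_n$ with $\pi\zeta\tau=\zeta$, that is,
with $\zeta^{-1}\pi\zeta=\tau^{-1}$. Since $\tau^{-1}$ is conjugate to $\tau$, this
number is $(p_\pi,p_\tau)$ by (b). Thus the linear map $\pi\mapsto p_\pi$ carries
$\form{\ }{\ }$ to $(\ ,\ )$. It turns $\otimes$ into multiplication, so by
(\ref{E-cycle}) it sends $A_\nu$ to $h_\nu$ and $B_\nu$ to $e_\nu$.
\end{proof}

\begin{lemma}\label{L-basis}
The elements $A_\nu$, where $\nu$ has $n$ cells, give a basis of $H_n/[H_n,H_n]$.
\end{lemma}
\begin{proof}
Let $N$ be the number of Young diagrams with $n$ cells. The $h_\nu$ are a basis of
$\Lambda_n$, so their Gram matrix is invertible by (c). The $N$ classes of the
$A_\nu$ have the same Gram matrix by lemma \ref{L-gram}. Hence they are linearly
independent.

The coordinates of the commutators $\omega_\pi\omega_\tau-\omega_\tau\omega_\pi$ form
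the rows of a matrix over $\mathbb{Z}[s^{\pm1}]$. At $s=1$ these rows are all the
differences of two conjugate permutations. As $\sym_n$ has $N$ conjugacy classes, the
rank at $s=1$ is $n!-N$. A minor which is non-zero at $s=1$ is non-zero in $K$.
Therefore $H_n/[H_n,H_n]$ has dimension at most $N$.
\end{proof}

\section{Proof that $Q_\lambda$ is a Schur function}

\begin{theorem}[{\cite[theorem 8.1]{Lukac}}]\label{T-main}
Every Young diagram $\lambda$ satisfies $Q_\lambda=S_\lambda$ in $\sa$.
\end{theorem}
\begin{proof}
Let $\lambda$ have $n$ cells and write $E=E_\lambda$. By lemma \ref{L-basis} there
are scalars $c_\nu$ with $E\equiv\sum c_\nu A_\nu$. Put $f=\sum c_\nu h_\nu$. Then
$Q_\lambda=\Phi(f)$ by (\ref{E-closure}) and (\ref{E-phi}), so it suffices to show
that $f=s_\lambda$.

Lemma \ref{L-gram} and equation (\ref{E-dim}) give
\[
  (h_\mu,f)=\form{A_\mu}{E}=\dim A_\mu H_nE,\qquad
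  (f,f)=\form EE=\dim EH_nE .
\]
In particular $f$ has non-negative integer coefficients, by (a).

Since $E\in H_nB_{\lambda^\vee}\omega^{-1}$, the space $A_\mu H_nE$ lies in
$A_\mu H_nB_{\lambda^\vee}\omega^{-1}$. The latter has dimension
$(h_\mu,e_{\lambda^\vee})$, again by (\ref{E-dim}) and lemma \ref{L-gram}. With (a)
and (\ref{E-lead}) we get
\[
  (h_\mu,f)\leq(h_\mu,e_{\lambda^\vee})=
  \begin{cases}0&\text{if }\mu>\lambda,\\ 1&\text{if }\mu=\lambda.\end{cases}
\]
Since $E\in A_\lambda H_n$, we have $0\neq E\in EH_nE\subseteq A_\lambda H_nE$, and so
\[
  1\leq(f,f)\leq(h_\lambda,f)\leq1 .
\]
Thus $f$ has leading term $x^\lambda$ and $(f,f)=1$. Lemma \ref{L-norm} gives
$f=s_\lambda$.
\end{proof}

\begin{theorem}[{\cite{Aiston}, \cite[theorem 8.2]{Lukac}}]\label{T-ring}
The assignment $s_\lambda\mapsto Q_\lambda$ extends linearly to a ring homomorphism
$\Lambda\to\sa$.
\end{theorem}
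\begin{proof}
By theorem \ref{T-main} the extension is $\Phi$.
\end{proof}

\begin{remark}
By lemma \ref{L-basis}, $\Phi$ maps $\Lambda_n$ onto $\Delta(H_n)$. Turaev
\cite{Turaev} showed that the spaces $\Delta(H_n)$ are the graded parts of a
polynomial algebra $\sa_+$ with one generator in each positive degree. Comparing
dimensions, we see that $\Phi$ is an isomorphism onto $\sa_+$.
\end{remark}

\begin{remark}
The statement of theorem \ref{T-main} presupposes that $E_\lambda$ exists. This also
follows from lemma \ref{L-gram}. Put $F=A_\lambda\omega B_{\lambda^\vee}\omega^{-1}$.
Both $F$ and $F^2$ lie in $A_\lambda H_nB_{\lambda^\vee}\omega^{-1}$, which has
dimension $(h_\lambda,e_{\lambda^\vee})=1$. At $s=1$ the identity has a non-zero
coefficient in $F$, because no other permutation of the cells preserves every row and
every column. So the trace $\form F1$ is non-zero and $F$ is not nilpotent. Hence
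$F^2$ is a non-zero multiple of $F$.
\end{remark}

\begin{remark}
The proof in \cite{Lukac} uses a second skein of the annulus, a chain of determinant
identities in that skein, the eigenvalues of the meridian map on the $Q_\lambda$, and
a complete system of matrix units for $H_n$. None of these appears above.

The route through characters is closer to ours. Gorsky and Wedrich
\cite[section 2.2]{GorWed} describe the identification of $\sa_+$ with $\Lambda$ by
the irreducible characters of $H_n$. Wan and Wang \cite[section 5.2]{WanWang} show
that these characters multiply like Schur functions by reading off integer
multiplicities at $s=1$, the same standard device as in lemma \ref{L-gram}. That
deduction is brief, but it starts from the semisimplicity of $H_n$, the
classification of its irreducible characters and their specialization to $\sym_n$.
It then quotes Frobenius' theorem on the characters of $\sym_n$, which is itself the
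analogue of theorem \ref{T-main} at $s=1$. Our argument assumes none of these
results. Read at $s=1$, with $\pi\mapsto p_\pi$ in place of $\Delta$, it proves that
analogue as well.

Two further ideas are classical. The map $\pi\mapsto p_\pi$ and the use of an
integral vector of norm one are due to Frobenius (see \cite[I.7]{Macdonald}). The
comparison of row and column symmetrizers goes back to Frobenius and Young (see
\cite{Vershik}). The contribution here is to apply them to $E_\lambda$ directly in
$H_n/[H_n,H_n]$, where lemmas \ref{L-gram} and \ref{L-basis} take the place of the
representation theory of both $H_n$ and $\sym_n$.
\end{remark}

\end{document}
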